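\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}{LEMMA}[section]
\theoremstyle{definition}
\newtheorem{definition}{DEFINITION}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbf{H}_0^1}
\newcommand{\LL}{\mathbf{L}^2}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title[Symmetry for cooperative systems: a short proof]
{A short proof of a symmetry theorem for semilinear cooperative elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Damascelli, Gladiali and Pacella: in a ball or an annulus of $\R^N$, a solution of Morse index at most $N-1$ of a fully coupled cooperative system is foliated Schwarz symmetric, provided the derivatives of the nonlinearity are convex. The proof uses no eigenvalues, does not differentiate the system, and gives the axis of symmetry by an explicit formula.
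\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of the results}}

This note concerns solutions $U=(u_1,\dots,u_m)\in C^2(\overline\Omega;\R^m)$, $m\ge1$, of the Dirichlet problem
\begin{equation}\label{prob}
\begin{cases}
-\Delta U=F(|x|,U) &\text{in }\Omega,\\
U=0 &\text{on }\partial\Omega.
\end{cases}
\end{equation}
Throughout, $\Omega$ is a ball or an annulus centered at the origin of $\R^N$, $N\ge2$. The function $F=(f_1,\dots,f_m)$ and its derivatives $\partial f_i/\partial u_j$ are continuous on $[0,\infty)\times\R^m$.

Moving planes give the radial symmetry of positive solutions in a ball, when the system is cooperative and $F$ is nonincreasing in $|x|$ (\cite{GNN}, \cite{Tr}). Outside this setting radial symmetry may fail. For a single equation, Pacella \cite{P} and Pacella and Weth \cite{PW} showed that an axial symmetry survives if the Morse index is low and the nonlinearity, or its derivative, is convex. Their approach was carried over to systems in \cite{DP1} and \cite{DGP1}. Three definitions are needed to state the main theorem of \cite{DGP1}. We write $J(x)$ for the matrix with entries
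\[
J_{ij}(x)=\frac{\partial f_i}{\partial u_j}(|x|,U(x)).
\]

\begin{definition}
$U$ is \emph{foliated Schwarz symmetric} if, for some unit vector $p$, all its components are functions of $r=|x|$ and of the angle $\theta\in[0,\pi]$ between $x$ and $p$ alone, and are nonincreasing in $\theta$.
\end{definition}

\begin{definition}
The \emph{Morse index} $\mu(U)$ is the largest dimension of a subspace of $C_c^1(\Omega;\R^m)$ on which the form
\[
Q(\Psi)=\int_\Omega\big(|\nabla\Psi|^2-J\Psi\cdot\Psi\big)\,dx
\]
is negative definite.
\end{definition}

\begin{definition}
A matrix $A=(a_{ij})$ of bounded measurable functions on an open set $D$ is \emph{cooperative} if $a_{ij}\ge0$ for $i\ne j$. It is \emph{fully coupled} in $D$ if, in addition, for each nonempty proper subset $I$ of $\{1,\dots,m\}$ there are $i\in I$ and $j\notin I$ such that $a_{ij}>0$ on a subset of $D$ of positive measure.

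The system \eqref{prob} is \emph{fully coupled along $U$ in $\Omega$} if $\frac{\partial f_i}{\partial u_j}(|x|,S)\ge0$ for all $i\ne j$, $x\in\Omega$, $S\in\R^m$, and $J$ is fully coupled in $\Omega$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{DGP1}}]\label{main}
Let $U$ solve \eqref{prob}, with $\mu(U)\le N-1$. Suppose that
\begin{itemize}
\item[i)] the system is fully coupled along $U$ in $\Omega$;
\item[ii)] $S\mapsto\frac{\partial f_i}{\partial u_j}(|x|,S)$ is convex on $\R^m$, for all $i,j$ and all $x\in\Omega$.
\end{itemize}
Then $U$ is foliated Schwarz symmetric. Unless $U$ is radial, each component is strictly decreasing in $\theta$.
\end{theorem}

The proof in \cite{DGP1} rests on two spectral theories. One is that of the symmetrized linearized operator, whose first eigenfunctions in half domains must be unique and depend continuously on the half domain. The other is that of the principal eigenvalue of a nonselfadjoint system. A plane is rotated, by means of the maximum principle in small domains, until it becomes a plane of symmetry. The principal eigenvalue is followed up to that position, and a symmetry criterion from \cite{DP1} is then applied. The theorem was extended to unbounded domains in \cite{DGP2}. Later Damascelli and Pacella \cite[Theorem 1.2]{DP2} gave a simpler proof, which also covers cylindrical domains. That paper works within the same linear theory and again passes through separate sufficient conditions for symmetry.

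Our aim is to prove Theorem \ref{main} without this apparatus. Besides elementary properties of Sobolev spaces, we quote only Rellich's theorem, the scalar strong maximum principle and the Borsuk--Ulam theorem. There are three steps.
\begin{enumerate}
\item For some hyperplane through the origin, $Q$ is nonnegative on the functions that are odd across it. To see this we apply the Borsuk--Ulam theorem to an explicit family of test functions.
\item Across every nearby hyperplane, $U$ and its reflection are ordered. The same is true near a hyperplane across which they are strictly ordered. A single compactness argument proves both facts.
\item If $U$ is not radial, the first moment
\begin{equation}\label{moment}
b=\int_\Omega\big(u_1(x)+\dots+u_m(x)\big)\,x\,dx
\end{equation}
is nonzero, and the ordering spreads by connectedness to all normals $e$ with $e\cdot b>0$. This is the theorem, with $p=b/|b|$.
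\end{enumerate}
The point of \eqref{moment} is that the hemisphere $\{e\cdot b>0\}$ contains no direction of symmetry. So, in contrast with the rotating plane method, there is no limiting position to analyze.

\begin{remark}
Several ingredients come from earlier work. The use of the Borsuk--Ulam theorem, and the comparison with the average of $J$ and its reflection, go back to \cite{PW}. The statement of step (1) is essentially \cite[Lemma 3.4]{DGP1}, where it is proved with eigenfunctions. Lemma \ref{smp} is standard and is proved as in \cite{DP1}. Lemma \ref{diff} is a form of \cite[Lemma 3.1]{DGP1}; for the splitting into positive and negative parts see \cite[Section 2]{DGP2}. Lemma \ref{conv} is the classical convexity inequality for gradients \cite[Theorem 7.8]{LL}, with a cooperative term added. For the description of foliated Schwarz symmetry by reflection inequalities, and by connected sets of directions, see \cite{B} and \cite{SW}. Integration against a monotone weight, as in \eqref{moment}, is a familiar device in the theory of polarization. All the lemmas are proved below.
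\end{remark}

The same lemmas also give the second result of \cite{DGP1}. It is stated there (Theorem 1.3) under the further assumption that $\mu(U)=1$ or that some $\partial f_i/\partial u_j$ satisfies a strict convexity condition. Neither is needed.

\begin{theorem}\label{second}
Let $U$ be as in Theorem \ref{main} and not radial. Then
\begin{equation}\label{coupling}
J\,\frac{\partial U}{\partial\theta}=J^t\,\frac{\partial U}{\partial\theta}.
\end{equation}
If $m=2$, then $J_{12}=J_{21}$ in $\Omega$.
\end{theorem}

Section 2 contains two facts on cooperative matrices. The theorems are proved in Section 3, and Section 4 gives an example.

\section{\textbf{Preliminaries on linear systems}}

Inequalities between vectors or matrices are meant entry by entry, and so are the parts $W^\pm=\max\{\pm W,0\}$. In this section $D$ is a bounded connected open set.

We use the scalar strong maximum principle in the following form \cite[Theorem 8.19]{GT}. If $v\in H^1(D)$, $v\ge0$, and $-\Delta v+Kv\ge0$ weakly for a constant $K\ge0$, then either $v\equiv0$ or $v$ has positive essential infimum on every ball compactly contained in $D$. In the second case we write $v>0$. For continuous $v$ this has its usual meaning.

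\begin{lemma}\label{smp}
Let $A$ be fully coupled in $D$, and let $V\in H^1(D;\R^m)$ be a weak solution of $-\Delta V=AV$ with $V\ge0$ and $V\not\equiv0$. Then $V>0$ in $D$.
\end{lemma}

\begin{proof}
Since $A$ is cooperative, $-\Delta v_i+\|a_{ii}\|_\infty v_i\ge0$. So each $v_i$ is positive or identically zero. Suppose that $I=\{i:v_i\equiv0\}$ is not empty. For $i\in I$ the $i$-th equation reads $\sum_{j\notin I}a_{ij}v_j=0$. Hence $a_{ij}=0$ a.e.\ for all $i\in I$ and $j\notin I$, which contradicts full coupling.
\end{proof}

\begin{lemma}\label{conv}
Let $A$ be cooperative and $Q_A(\Psi)=\int_D(|\nabla\Psi|^2-A\Psi\cdot\Psi)\,dx$. Given $Z^1,\dots,Z^n\in C_c^1(D;\R^m)$, define $G=(g_1,\dots,g_m)$ by
\[
g_i=\Big(\sum_{k=1}^n(z_i^k)^2\Big)^{1/2}.
\]
Then $G$ is Lipschitz with compact support, and $Q_A(G)\le\sum_kQ_A(Z^k)$.
\end{lemma}

\begin{proof}
The Euclidean norm is $1$-Lipschitz, so $g_i$ is Lipschitz and $|\nabla g_i|^2\le\sum_k|\nabla z_i^k|^2$ a.e. By the Cauchy--Schwarz inequality $g_ig_j\ge\sum_kz_i^kz_j^k$, with equality when $i=j$. Hence $AG\cdot G\ge\sum_kAZ^k\cdot Z^k$.
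\end{proof}

\section{\textbf{Proof of the symmetry results}}

From now on the hypotheses of Theorem \ref{main} are in force. We put $\HH=H_0^1(\Omega;\R^m)$ and $\LL=L^2(\Omega;\R^m)$, and we denote by $Q(\cdot,\cdot)$ the symmetric bilinear form of $Q$ on $\HH$. By density, $\mu(U)$ is also the largest dimension of a subspace of $\HH$ on which $Q$ is negative definite. Since $J$ is bounded, there is a constant $C$ such that
\begin{equation}\label{bound}
\|\nabla\Psi\|_{2}\le C\|\Psi\|_{2}\qquad\text{whenever }\Psi\in\HH,\ Q(\Psi)\le0.
\end{equation}

\subsection{Preliminary results}
For $e\in S^{N-1}$ let $\sigma_e(x)=x-2(x\cdot e)e$, and set
\begin{gather*}
\Omega(e)=\{x\in\Omega:x\cdot e>0\},\qquad W_e=U-U\circ\sigma_e,\\
X_e=\{\Psi\in\HH:\Psi\circ\sigma_e=-\Psi\}.
\end{gather*}
Note that $\Omega(e)$ is connected and that $W_e=W_{-e}\in X_e$.

\begin{definition}
A direction $e$ is \emph{stable} if $Q\ge0$ on $X_e$. It is \emph{ordered} if $W_e\ge0$ in $\Omega(e)$ or $W_e\le0$ in $\Omega(e)$.
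\end{definition}

\begin{lemma}\label{stable}
There is a stable direction.
\end{lemma}

\begin{proof}
Suppose there is none. For $Y\in C_c^1(\Omega;\R^m)$ put $Y_e=Y-Y\circ\sigma_e$. These functions are dense in $X_e$, so the open sets $\{e:Q(Y_e)<0\}$ cover $S^{N-1}$. Take a finite subcover, given by $Y^1,\dots,Y^n$. The functions $c_k(e)=\max\{-Q(Y_e^k),0\}$ are continuous and even, and have no common zero.

Let $G_e$ be obtained as in Lemma \ref{conv} from $Z^k=c_k(e)Y_e^k$. It vanishes where $x\cdot e=0$, so
\[
\Psi_e=\sgn(x\cdot e)\,G_e
\]
is Lipschitz with compact support, and
\[
Q(\Psi_e)=Q(G_e)\le\sum_kc_k(e)^2\,Q(Y_e^k)=-\sum_kc_k(e)^3<0.
\]
We have $\Psi_{-e}=-\Psi_e$, because $\sigma_{-e}=\sigma_e$. The map $e\mapsto\Psi_e$ is continuous into $\LL$ by dominated convergence, and bounded in $\HH$ by \eqref{bound}. Hence it is weakly continuous into $\HH$.

Let $\Phi_1,\dots,\Phi_\mu$, $\mu=\mu(U)$, be a basis of a subspace on which $Q$ is negative definite. Then
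\[
e\mapsto\big(Q(\Psi_e,\Phi_1),\dots,Q(\Psi_e,\Phi_\mu)\big)
\]
is an odd continuous map from $S^{N-1}$ to $\R^\mu$, with $\mu\le N-1$. By the Borsuk--Ulam theorem it vanishes at some $e$. For this $e$, the functions $\Phi_1,\dots,\Phi_\mu,\Psi_e$ span a space of dimension $\mu+1$ on which $Q$ is negative definite, a contradiction.
\end{proof}

We shall use the matrices
\begin{gather*}
J_e=\tfrac12(J+J\circ\sigma_e),\qquad A_e=\tfrac12(J_e+J_e^t),\\
(B_e)_{ij}(x)=\int_0^1\frac{\partial f_i}{\partial u_j}\big(|x|,\,tU(x)+(1-t)U(\sigma_ex)\big)\,dt.
\end{gather*}
Both $A_e$ and $B_e$ are fully coupled in $\Omega(e)$. Indeed, by i), for $i\ne j$ their $(i,j)$ entries are nonnegative, and positive wherever $J_{ij}>0$; moreover these entries are invariant under $\sigma_e$.

Let $P_e$ and $M_e$ be the elements of $X_e$ that coincide in $\Omega(e)$ with $W_e^+$ and $W_e^-$ respectively. They are well defined, since $W_e$ is Lipschitz and vanishes on $\partial\Omega(e)$.

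\begin{lemma}\label{diff}
For every $e$ we have $Q(P_e)\le0$ and $Q(M_e)\le0$. If $W_e\ge0$ in $\Omega(e)$ and $W_e\not\equiv0$, then $W_e>0$ in $\Omega(e)$.
\end{lemma}

\begin{proof}
Both $U$ and $U\circ\sigma_e$ solve \eqref{prob}, so $W=W_e$ satisfies $-\Delta W=B_eW$. The second claim therefore follows from Lemma \ref{smp}.

By ii) we have $B_e\le J_e$. Also $B_eW^-\cdot W^+\ge0$, since $B_e$ is cooperative and $w_i^-w_i^+=0$. Testing the equation with $W^+$ in $\Omega(e)$ gives
\[
\int_{\Omega(e)}|\nabla W^+|^2=\int_{\Omega(e)}B_e(W^+-W^-)\cdot W^+\le\int_{\Omega(e)}J_eW^+\cdot W^+.
\]
Thus $Q(P_e)=2\int_{\Omega(e)}\big(|\nabla W^+|^2-J_eW^+\cdot W^+\big)\le0$. The same computation for $-W$ gives $Q(M_e)\le0$.
\end{proof}

\begin{lemma}\label{null}
Let $e$ be stable, and let $V\in X_e\setminus\{0\}$ satisfy $Q(V)\le0$ and $V\ge0$ in $\Omega(e)$. Then $-\Delta V=A_eV$ weakly and $V>0$ in $\Omega(e)$.
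\end{lemma}

\begin{proof}
$V$ minimizes $Q$ on $X_e$. So, for every $\Phi\in C_c^1(\Omega(e);\R^m)$,
\[
0=Q(V,\Phi-\Phi\circ\sigma_e)=2\int_{\Omega(e)}\big(\nabla V\cdot\nabla\Phi-A_eV\cdot\Phi\big).
\]
Now apply Lemma \ref{smp}.
\end{proof}

\begin{lemma}\label{open}
Suppose that $e$ is stable, or that $W_e>0$ in $\Omega(e)$. Then all directions sufficiently close to $e$ are ordered.
\end{lemma}

\begin{proof}
Otherwise there are $e_n\to e$ such that $P_{e_n}$ and $M_{e_n}$ are both nonzero. Divide them by their $\LL$ norms and call the results $P_n$ and $M_n$. By Lemma \ref{diff} and \eqref{bound} these sequences are bounded in $\HH$. By Rellich's theorem, along a subsequence they converge weakly in $\HH$, strongly in $\LL$ and a.e.\ to functions $P$ and $M$ of $\LL$ norm one. Passing to the limit, we find
\[
P,M\in X_e,\qquad P,M\ge0\ \text{ in }\Omega(e),\qquad P\cdot M=0\ \text{ a.e.}
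\]
Moreover $Q(P)\le0$ and $Q(M)\le0$, by weak lower semicontinuity.

If $e$ is stable, Lemma \ref{null} gives $P>0$ and $M>0$ in $\Omega(e)$. This contradicts $P\cdot M=0$.

If $W_e>0$ in $\Omega(e)$, fix $x\in\Omega(e)$. For large $n$ we have $x\in\Omega(e_n)$ and $W_{e_n}(x)>0$, so $M_n(x)=0$. Thus $M=0$ in $\Omega(e)$, and by oddness in $\Omega$. This contradicts $\|M\|_2=1$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{second}}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $U$ is not radial. By Lemmas \ref{stable} and \ref{open}, some direction $e_0$ has a neighborhood made of ordered directions. The corresponding reflections generate all reflections, hence $O(N)$. Indeed, any direction can be written as $e_t=(\cos t)e_0+(\sin t)\eta$ with $\eta$ a unit vector orthogonal to $e_0$. Since $\sigma_{e_t}\sigma_{e_0}$ is the rotation by $2t$ in the plane of $e_0$ and $\eta$, we have $\sigma_{e_t}=(\sigma_{e_{t/k}}\sigma_{e_0})^k\sigma_{e_0}$ for every $k\ge1$.

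As $U$ is not radial, there is therefore an ordered direction $e_*$ with $W_{e_*}\not\equiv0$. Replacing $e_*$ by $-e_*$ if necessary, we have $W_{e_*}\ge0$ in $\Omega(e_*)$.

Reflecting $\Omega(-e)$ onto $\Omega(e)$ in \eqref{moment}, we obtain
\begin{equation}\label{be}
b\cdot e=\int_{\Omega(e)}(x\cdot e)\sum_{i=1}^m(W_e)_i\,dx\qquad\text{for all }e\in S^{N-1}.
\end{equation}
In particular $b\cdot e_*>0$. Put $p=b/|b|$, and let $E$ be the set of ordered directions in the open hemisphere $S_+=\{e\in S^{N-1}:e\cdot p>0\}$.

The set $E$ contains $e_*$, and it is closed in $S_+$ by the continuity of $U$. If $e\in E$, then \eqref{be} rules out $W_e\le0$ in $\Omega(e)$, so $W_e>0$ in $\Omega(e)$ by Lemma \ref{diff}. Lemma \ref{open} then shows that $E$ is open. Since $S_+$ is connected, $E=S_+$, and so
\begin{equation}\label{hemi}
U>U\circ\sigma_e\quad\text{in }\Omega(e)\qquad\text{whenever }e\cdot p>0.
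\end{equation}
By continuity the weak inequality holds when $e\cdot p=0$.

Now let $x,y\in\Omega$ be distinct points with $|x|=|y|$, and take $e=(x-y)/|x-y|$. Then $x\in\Omega(e)$ and $\sigma_ex=y$. If $x\cdot p>y\cdot p$, then \eqref{hemi} gives $U(x)>U(y)$. If $x\cdot p=y\cdot p$, we get $U(x)\ge U(y)$, and equality follows by exchanging $x$ and $y$. Hence $U$ depends only on $r$ and $\theta$, and each component is strictly decreasing in $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Choose coordinates with $p=(0,\dots,0,1)$, write $x=(x',x_N)$, and let $e=(1,0,\dots,0)$. By Theorem \ref{main}, $U$, $J$ and $Q$ are invariant under orthogonal transformations of $x'$.

We claim that $e$ is stable. If not, there is $Y\in X_e\cap C_c^1(\Omega;\R^m)$ with $Q(Y)<0$. Apply Lemma \ref{conv} to the functions $Y(\pm x_1,\dots,\pm x_{N-1},x_N)$. We get a function $G$ with $Q(G)<0$ which is even in each of $x_1,\dots,x_{N-1}$ and vanishes for $x_1=0$. For $1\le k\le N-1$ let $G^k$ be obtained from $\sgn(x_1)G$ by exchanging $x_1$ and $x_k$. It is odd in $x_k$ and even in the other coordinates of $x'$, and $Q(G^k)=Q(G)<0$. By parity, $G,G^1,\dots,G^{N-1}$ are mutually $Q$-orthogonal. So $\mu(U)\ge N$, a contradiction.

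Next consider
\[
V=x_1\frac{\partial U}{\partial x_N}-x_N\frac{\partial U}{\partial x_1}\in X_e.
\]
In $\Omega(e)$ we have $V=-\frac{x_1}{|x'|}\frac{\partial U}{\partial\theta}$, so there $V\ge0$ and $V\not\equiv0$. The rotations of $U$ in the $(x_1,x_N)$ plane solve \eqref{prob}. Differentiating the weak formulation with respect to the angle gives $-\Delta V=JV$, whence $Q(V)=0$. Since $J_e=J$, Lemma \ref{null} shows that $V>0$ and $-\Delta V=\frac12(J+J^t)V$ in $\Omega(e)$. Thus $(J-J^t)V=0$ in $\Omega(e)$, and \eqref{coupling} follows by axial symmetry and continuity. If $m=2$, the first row reads $(J_{12}-J_{21})v_2=0$, with $v_2>0$. So $J_{12}=J_{21}$ in $\Omega(e)$, and hence in $\Omega$.
\end{proof}

\section{\textbf{An example}}

As in \cite[Section 4]{DGP1}, take the H\'enon type system
\[
\begin{cases}
-\Delta u_1=|x|^\alpha|u_2|^{s-1}u_2 &\text{in }\Omega,\\
-\Delta u_2=|x|^\beta|u_1|^{q-1}u_1 &\text{in }\Omega,\\
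u_1=u_2=0 &\text{on }\partial\Omega,
\end{cases}
\]
with $\alpha,\beta\ge0$ and $s,q\ge2$. Hypothesis ii) holds. Hypothesis i) holds along every nontrivial solution, because neither component can vanish identically. So a nonradial solution with $\mu(U)\le N-1$, of any sign, is foliated Schwarz symmetric about the direction of $\int_\Omega(u_1+u_2)\,x\,dx$. By Theorem \ref{second} it also satisfies
\[
s\,|x|^\alpha|u_2|^{s-1}=q\,|x|^\beta|u_1|^{q-1}\qquad\text{in }\Omega.
\]
This includes the case $s=q=2$, in which the strict convexity condition of \cite[Theorem 1.3]{DGP1} fails.

\end{document}
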